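# THE EXACT RATE OF CONVERGENCE FOR THE $G/GI/N$ QUEUE IN THE HALFIN–WHITT REGIME

Claude

*Autonomous unpublished manuscript*

Reed [*Ann. Appl. Probab.* **19** (2009) 2211–2269] proved that the diffusion scaled queue length of the $G/GI/N$ queue converges weakly to the solution of a stochastic convolution equation. We determine the rate of this convergence in the uniform norm. For every service time distribution with finite mean, the Prokhorov distance to the limit is at most a constant times the sum of $N^{-1/2}\log N$ and the error already present in the arrivals and the initial condition. The limiting input is only required to satisfy a Brownian-type moment bound. We also show that $N^{-1/2}\log N$ is a lower bound for every service time distribution. For renewal arrivals, this order is attained if and only if the interarrival times have an exponential moment. As an application, we obtain the moderate deviation principle for the queue in the whole range of moderate scalings.

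**1. Introduction.** This paper asks how close the $G/GI/N$ queue is to its Halfin–Whitt limit, and answers the question up to a constant factor.

Consider $N$ servers, a fixed service time distribution $F$ of mean one, and an arrival rate close to $N-\beta\sqrt N$. Let $Q^N(t)$ be the number of customers present, and put $\tilde Q^N=(Q^N-N)/\sqrt N$. Halfin and Whitt [13] found the weak limit of $\tilde Q^N$ for exponential $F$. Reed [24, Theorem 5.1] proved $\tilde Q^N\Rightarrow\tilde Q$ for all $F$, when the initial residual service times have the equilibrium distribution. His theorem was extended to general loads and initial conditions by Puhalskii and Reed [23]. Under smoothness assumptions, Kaspi and Ramanan [14] obtained measure-valued limits, and Aghajani and Ramanan [1] proved convergence of the stationary distributions. These results give no rate.

Rates are available when there is a finite-dimensional Markov structure. The strong approximations of Kurtz [17] and Mandelbaum, Massey and Reiman [20] have logarithmic error. Besançon, Decreusefond and Moyal [3] treat the paths of the $M/M/1$ and $M/M/\infty$ queues by Stein's method. Braverman and Dai [6] treat the steady state with phase-type service and abandonment. For general $F$, the closest refinement of Reed's theorem known to us is the moderate deviation principle of Puhalskii [22] for $\tilde Q^N/b_N$. It assumes that $F$ is continuous with unbounded support, and that $b_N^3N^{1/b_N^2-1/2}\to0$, which forces $b_N=o(N^{1/6})$.

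Fix a horizon $T$. Let $\pi_N$ be the infimum of those $\varepsilon$ for which some coupling satisfies $P(\sup_{t\le T}|\tilde Q^N(t)-\tilde Q(t)|>\varepsilon)\le\varepsilon$. This is the Prokhorov distance in the uniform norm. Theorems 5.1 and 5.2 give upper and lower bounds for general arrival processes, at every probability level between $1/N$ and $e^{-cN}$. For renewal arrivals with an exponential moment, and for superpositions of i.i.d. stationary renewal sources, they yield

$$c\,\frac{\log N}{\sqrt N}\le\pi_N\le C\,\frac{\log N}{\sqrt N}\tag{1.1}$$

for large $N$ and **every** $F$ of mean one. The distribution $F$ may be singular, may have atoms (also at zero), and may have infinite variance. The constant $C$ grows at most polynomially in $T$. Corollary 5.4 extends the result of [22] to all $F$ and all $b_N\to\infty$ with $b_N=o(\sqrt N)$.

The difficulty is feedback. Service times determine when later services begin, and the number of services begun differs from $Nt$ by order $\sqrt N$. Simply discarding this time change costs about $N^{-1/4}$. Instead, we reveal the service times gradually and maintain a vector that stands for the noise still to come. Given what has been revealed, this vector is exactly Gaussian. Each new answer is extracted from it by a small deformation on every dyadic time scale. The discrepancy between actual and expected variance is stored in its covariance and removed one scale at a time. Each of the $O(\log N)$ scales then costs $O(1)$ customers on average.

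Several ingredients have precedents.

- The dyadic accounting goes back to Komlós, Major and Tusnády [15]; see [2] for dependent sequences.
- Smoothing by a Gaussian remainder is standard for martingales [4, 7, 11].
- Transport along a velocity field is used in [5, 21], and an online procedure that preserves a Gaussian state appears in [18].
- Our way of revealing service times is a discrete form of the hazard rate martingales of [14, 16].
- The lower bound is an argument of Erdős–Rényi type [10].

Section 2 records the system equations. Section 3 states a general coupling result, whose proof is in the Appendix. Section 4 applies it to the service times. The main theorems are in Section 5, and Section 6 concludes.

1.1. *Notation.* We write $\|x\|_T=\sup_{0\le t\le T}|x(t)|$, $\|X\|_{(p)}=(E|X|^p)^{1/p}$ and $x^-=\max(-x,0)$. The modulus of continuity on $[0,T]$ is $\operatorname{osc}_h$.

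Functions of time vanish on $(-\infty,0)$. For an interval $I$, $f(I)$ is the increment of $f$ over $I$; for example, $f([s,t))=f(t-)-f(s-)$. We put
$$G=1-F,\qquad F_e(t)=\int_0^tG(s)\,ds,\qquad F*f(t)=\int_{[0,t]}f(t-s)\,dF(s),\qquad U=\sum_{k\ge0}F^{*k}.$$
Since $F(0)<1$, we have $U(t)=O(1+t)$.

For vectors, $|v|_1$, $|v|_2$ and $|v|_\infty$ are the usual norms, $v(I)=\sum_{x\in I}v(x)$, and $|v|_*=\max_x|v([0,x])|$. The unit vectors are $\delta_x$. For matrices, $S\star V=SVS^\top$, and $\succeq$ is the positive semidefinite order. We enlarge probability spaces, and glue couplings by sampling from conditional distributions, without comment.

**2. System equations.** We use the model of [24] and omit the superscript $N$ on unscaled quantities. There are $Q_0$ customers at time $0-$. The $N_0=\min(Q_0,N)$ who are in service are called *initial*, and have i.i.d. residual times $\tilde\eta_i$ with law $F_e$. All other customers are called *later*.

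The arrival process is $A$, and service is first come first served. The $i$th later customer begins service at time $\kappa_i$ and has service time $\eta_i$. The $\eta_i$ are i.i.d. with law $F$. The pair $(Q_0,A)$, the residual times and the service times are mutually independent. Note that $\kappa_i$ is determined by $(Q_0,A)$, the residual times and $\eta_1,\dots,\eta_{i-1}$.

Let $D(t)$ count departures, and let $K(t)=\#\{i:\kappa_i\le t\}$. Put $\hat A(t)=A(t)-Nt$ and $\hat K(t)=K(t)-Nt$. The scaled inputs are $\tilde Q^N_0=(Q_0-N)/\sqrt N$ and $\tilde A^N=\hat A/\sqrt N$, so the drift $-\beta t$ is part of the limit of $\tilde A^N$. The *service noise* is
$$Z=D-F*K-N_0F_e=Z^0+Z^1,$$
where
$$Z^0(t)=\sum_{i\le N_0}\big(1\{\tilde\eta_i\le t\}-F_e(t)\big),\qquad Z^1(t)=\sum_i\big(1\{\kappa_i+\eta_i\le t\}-F(t-\kappa_i)\big).$$

Let $q=\Phi(q_0,a,z)$ be the solution of
$$q(t)-q_0=x(t)+\int_{[0,t]}\big(q(t-s)^+-q_0^+\big)\,dF(s),\qquad x=q_0^-F_e+a-F*a-z.\tag{2.1}$$
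By [24, Proposition 3.1], $\Phi$ is well defined and measurable. It is positively homogeneous.

PROPOSITION 2.1. *We have $\tilde Q^N=\Phi(\tilde Q_0^N,\tilde A^N,Z/\sqrt N)$, and*
$$\|\Phi(q_0,a,z)-\Phi(q_0',a',z')\|_T\le2U(T)\big(|q_0-q_0'|+\|a-a'\|_T+\|z-z'\|_T\big).\tag{2.2}$$
*In (2.1), the functions $\hat q=q-q_0$ and $\hat q_+=q^+-q_0^+$ satisfy, for every bounded interval $I$,*
$$|\hat q_+(I)|\le|\hat q(I)|\le\int|x(I-s)|\,U(ds).\tag{2.3}$$

PROOF. Since servers do not idle,
$$K=A-\{(Q-N)^+-(Q_0-N)^+\}.\tag{2.4}$$
Substitute this into $Q-Q_0=A-F*K-N_0F_e-Z$ and use $t-\int_{[0,t]}(t-s)\,dF(s)=F_e(t)$. This gives the representation.

The map $y\mapsto y^+$ is 1-Lipschitz, so $|\hat q(I)|\le|x(I)|+\int|\hat q(I-s)|\,dF(s)$. Iteration gives (2.3). The same iteration for the difference of two solutions gives (2.2). □

We next describe the Gaussian counterpart of $Z$. Let $W$ be white noise on $\mathbb R\times[0,\infty)$ with control measure
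$$\mu(ds,dy)=\big(1\{s<0<s+y\}+1\{s\ge0\}\big)\,ds\,F(dy).$$
The restriction $\mu_0$ of $\mu$ to $\{s<0\}$ is a probability measure, under which $s+y$ has law $F_e$. Given $f(s,y)$, define $f^c$ by subtracting $\int f\,d\mu_0$ when $s<0$, and $\int f(s,y')F(dy')$ when $s\ge0$. The map $f\mapsto f^c$ is an orthogonal projection in $L^2(\mu)$. Set
$$\tilde Z(t)=W\big(1\{s+y\le t\}^c\big).$$
The image of $\mu$ under $(s,y)\mapsto s+y$ is Lebesgue measure on $[0,\infty)$. Hence, for step functions $f$,
$$\operatorname{Var}\int f\,d\tilde Z\le\int f^2\,dt.\tag{2.5}$$
We take a continuous version of $\tilde Z$. In the notation of [24], $-\tilde Z$ has the law of $\tilde W_0(F_e)+\tilde M_2$. Reed's limit is therefore
$$\tilde Q=\Phi(\tilde Q_0,\tilde A,\tilde Z),\tag{2.6}$$
where $(\tilde Q_0,\tilde A)$ is the limiting input and $\tilde Z$ is independent of it.

LEMMA 2.2. *Let $\ell\ge1$ and $1\le T/h\le e^{2\ell}$. Suppose that $X$ is continuous and $\|X(t)-X(s)\|_{(4\ell)}\le B\sqrt{\ell|t-s|}$. Then $P(\operatorname{osc}_hX>CB\sqrt{h\ell})\le e^{-\ell}$, where $C$ is absolute.*

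PROOF. The largest increment over a cell of the grid of mesh $2^{-k}h$ has $L^{4\ell}$ norm at most $(2^{k+1}T/h)^{1/(4\ell)}B\sqrt{\ell h2^{-k}}$. Sum over $k\ge0$ and apply Markov's inequality. □

**3. A coupling result for adaptively sampled noise.** Fix real numbers $m\ge\ell\ge1$ and an integer $L\ge1$ with $L+1\le e^\ell$. Let $J$ be the least integer with $2^J>L$, so that $J+1\le4\ell$.

A *family* $g$ is a collection of random variables $g_j(\alpha)$, $0\le j\le J$, where the range of $\alpha$ may depend on $j$. Define
$$[g]_p=\sup_{\alpha_0,\dots,\alpha_J}\Big\|\Big(\sum_jg_j(\alpha_j)^2\Big)^{1/2}\Big\|_{(p)},$$
with the supremum taken over deterministic choices. Estimating all scales jointly in this seminorm is what avoids a second logarithm.

LEMMA 3.1. *Let $2\ell\le p\le4\ell$ and $B\ge1$. The constants $C$ below are absolute.*

(a) *If each $|g_j'(\alpha')|$ is at most an integral of $|g_j|$ against a deterministic measure of mass at most $B$, then $[g']_p\le B[g]_p$. For deterministic probability measures $\pi_j$, we have $\|\sum_j\int g_j^2\,d\pi_j\|_{(p/2)}\le[g]_p^2$.*

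(b) *If $\|\sum_jc_jX_j\|_{(p)}\le B$ for all unit vectors $c\in\mathbb R^{J+1}$, then $\||X|_2\|_{(p)}\le CB$.*

(c) *Let $X_j=\sum_kd_{k,j}$, where the $d_{k,j}$ are martingale differences in $k$ for a common filtration, $|d_{k,j}|\le B$, and $\sum_kE[|d_{k,j}|\mid\mathcal F_{k-1}]\le Bm2^j$. Then*
$$\Big\|\Big(\sum_j\frac{X_j^2}{m2^j}\Big)^{1/2}\Big\|_{(p)}\le CB\sqrt\ell.$$
*The same holds if $X$ is centered Gaussian with $|\operatorname{Cov}(X_i,X_j)|\le B^2m2^{\min(i,j)}$.*

PROOF. For (a), normalize the measures, integrate against their product, and use Minkowski's inequality. For (b), use a $1/2$-net of the unit sphere with at most $5^{J+1}\le e^{7\ell}$ points.

For (c), let $c$ be a unit vector. Then
$$\sum_{i,j}|c_i||c_j|2^{-|i-j|/2}\le6.\tag{3.1}$$
The martingale with terminal value $\sum_jc_j(m2^j)^{-1/2}X_j$ therefore has predictable variation at most $6B^2$. Its jumps are at most $B\sqrt{2/m}$. Freedman's inequality [12] bounds its $L^p$ norm by $CB(\sqrt p+p/\sqrt m)\le CB\sqrt\ell$. Now use (b). In the Gaussian case, (3.1) bounds the variance and (b) applies again. □

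Vectors in this section are indexed by $\{0,\dots,L\}$. The shift $\theta$ is given by $\theta\delta_x=\delta_{x+1}$ for $x<L$ and $\theta\delta_L=0$.

We are given at most $e^\ell$ *types* $a$. Each type has a rate $r_a\in[0,1]$ and a centered random vector $\zeta_a$ taking finitely many values. Let $V_a$ be the covariance of $\zeta_a$, and put $\bar V=\sum_ar_aV_a$.

An *exploration* is an almost surely finite sequence $\omega_0,\omega_1,\dots$ of random elements of Polish spaces. Its history is $\mathcal F_k=\sigma(\omega_0,\dots,\omega_k)$, and it has the following properties.

- The history $\mathcal F_{k-1}$ determines whether there is a $k$th step and, if so, its type $a_k$ and its *slot* $n_k\in\{0,\dots,L\}$. The slots are nondecreasing.
- The step produces an $\mathcal F_k$-measurable *mark* $\zeta^{(k)}$, whose conditional law given $\mathcal F_{k-1}$ is that of $\zeta_{a_k}$.

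Let $Y_{n,a}$ be the number of steps of type $a$ in slot $n$. For intervals $I\subset\{0,\dots,L\}$ with $|I|\le2^j$, set
$$y_j(I,a)=(m2^j)^{-1/2}\sum_{n\in I}(Y_{n,a}-mr_a).$$
The total noise is $M=\sum_k\theta^{n_k}\zeta^{(k)}$.

PROPOSITION 3.2. *There is an absolute constant $k_0$ with the following property. Suppose that $b\ge2$, that $m\ge b^{k_0}\ell$, and that, for some event $\mathcal E$,*
$$|\zeta_a|_1\le b\ \text{ for all }a,\qquad\sum_aE|\zeta_a|_1\le b,\tag{3.2}$$
$$\bar V\succeq\delta_0\delta_0^\top,\tag{3.3}$$
$$[1_{\mathcal E}\,y]_{2\ell}\le b\sqrt\ell.\tag{3.4}$$
*Then there is a centered Gaussian vector $\Gamma$, independent of $\mathcal F_0$ and with covariance $m\sum_{n=0}^L\theta^n\star\bar V$, such that*
$$P\big(\mathcal E\cap\{|M-\Gamma|_*>b^{k_0}\sqrt{m\ell}\}\big)\le e^{-\ell}.$$

PROOF. The proof occupies the Appendix. □

**4. Gaussian approximation of the service noise.** Let $T,\sigma\ge1$, $N\ge3$ and $\ell\ge\log N$. Let $(\tilde Q_0,\tilde A)$ be any pair in which $\tilde A$ is continuous, $\tilde A(0)=0$, and
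$$\|\tilde Q_0^-\|_{(p)}\le\sigma\sqrt p,\qquad\Big\|\int_0^Tf\,d\tilde A\Big\|_{(p)}\le\sigma\sqrt p\,\Big(\int_0^Tf^2\,dt\Big)^{1/2}\tag{4.1}$$
for all $p\ge\ell$ and all deterministic step functions $f$. Brownian motion with drift satisfies the second bound. So does any absolutely continuous process with $\int_0^T(\tilde A')^2dt\le\ell$.

The pair may depend on $N$ and may be coupled with $(Q_0,A)$ in any way. We call the two pairs together the *inputs*, and take them to be independent of all service and residual times. Put
$$\mathcal B=\big\{|\tilde Q_0^N-\tilde Q_0|+\|\tilde A^N-\tilde A\|_T>\ell/\sqrt N\big\}.$$
In this section, $C$ denotes constants of the form $C_0(\sigma T)^k$, where $C_0$ depends only on $F$ and $k$ is absolute.

PROPOSITION 4.1. *If $\ell\le N/C$, there is a copy of $\tilde Z$, independent of the inputs, such that*
$$P\big(\mathcal B^c\cap\{\|Z-\sqrt N\tilde Z\|_T>C\ell\}\big)\le Ce^{-\ell}.$$

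The rest of the section proves this proposition. Let $\mathcal E_0=\mathcal B^c\cap\{\tilde Q_0^-\le e\sigma\sqrt\ell\}$. Then $P(\mathcal B^c\setminus\mathcal E_0)\le e^{-\ell}$, and on $\mathcal E_0$ we have $N-N_0\le C\sqrt{N\ell}$.

We use the following theorem from [15]. If $F_n$ is the empirical distribution function of $n$ independent uniform variables, there is a Brownian bridge $B^\circ$ such that, with absolute constants,
$$P\Big(\sup_u|n(F_n(u)-u)-\sqrt nB^\circ(u)|>C(\log n+x)\Big)\le Ce^{-x},\qquad x\ge0.\tag{4.2}$$
We apply it conditionally on the inputs with $n=N_0$, so that $B^\circ$ is independent of the inputs. On $\mathcal E_0$ we have $\sqrt N-\sqrt{N_0}\le C\sqrt\ell$. Replacing $\sqrt{N_0}$ by $\sqrt N$ thus costs at most $C\ell$, outside an event of probability $e^{-\ell}$.

If $F$ is deterministic, then $Z^1=0$ and $\tilde Z$ has the law of $B^\circ\circ F_e$, so this already proves Proposition 4.1. We therefore assume that $F$ is not deterministic. Then $G(1)>0$, and there is $t_*\in(0,1)$ with $F(t_*)>0$. Put $\varepsilon_*=(1-t_*)/2$.

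4.1. *Regularity of the entrance process.* Let $\Lambda\ge3T$, and set
$$m=\Lambda\ell,\qquad h=m/N,\qquad L=\lfloor T/h\rfloor,\qquad T'=(L+2)h.$$
We assume $h\le\varepsilon_*$, so that $T'\le3T$ and $L+2\le e^\ell$. Until $\Lambda$ is chosen in Section 4.2, no constant depends on it. Slot $n$ is the time interval $[nh,(n+1)h)$. For $t>T$ we redefine $A(t)=A(T)+\lfloor N(t-T)\rfloor$, which changes nothing on $[0,T]$.

Represent the residual times of the initial customers as $\kappa_i+\eta_i$, where the pairs $(\kappa_i,\eta_i)$ are i.i.d. with law $\mu_0$. Every customer now has an entrance time and a service time. Define
$$n_i=\lfloor\kappa_i/h\rfloor,\qquad\bar\eta_i=\lfloor\eta_i/h\rfloor,\qquad d_i=n_i+\bar\eta_i.$$
For a generic service time $\eta$, let $\bar\eta=\lfloor\eta/h\rfloor$ and $r_a=P(\bar\eta\ge a)$. Put $a_*=\lfloor t_*/h\rfloor+1$. Then $a_*\le L$ and
$$G(1)\le r_{a_*}\le G(t_*)<1.\tag{4.3}$$
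For $0\le n\le L$ and $0\le a\le a_*$, let
$$Y_{n,a}=\#\{\text{initial or later customers }i:\ n_i=n-a,\ \bar\eta_i\ge a\}.\tag{4.4}$$

Given a process $f$, consider the family $1_{\mathcal E}(m2^j)^{-1/2}f(I)$, indexed by intervals $I\subset(-\infty,T')$ of length at most $2^jh$. We call $f$ *regular on* $\mathcal E$ if this family has $[\,\cdot\,]_{2\ell}\le C\sqrt\ell$. By Lemma 3.1(a), convolution with $F$ preserves regularity.

LEMMA 4.2. *There is an event $\mathcal E\subset\mathcal E_0$ with $P(\mathcal E_0\setminus\mathcal E)\le e^{-\ell}$ such that:*

1. *on $\mathcal E$, each of the slots $0,\dots,L+1$ contains at most $Cm$ entrances;*
2. *$Z$ and $\hat K$ are regular on $\mathcal E$;*
3. *the counts (4.4) satisfy (3.4) with $b=C$.*

PROOF. We first show that $\hat A$, $Z^0$ and $(N-N_0)F_e$ are regular on $\mathcal E_0$.

For a unit vector $c$, the function $f=\sum_jc_j(2^jh)^{-1/2}1_{I_j}$ has $\int f^2\le6$, by (3.1). So $\sqrt N\tilde A(\cdot\wedge T)$ is regular, by (4.1) and Lemma 3.1(b). On $\mathcal E_0$ it differs from $\hat A$ by at most $\ell+1\le2\sqrt{m\ell}$, so $\hat A$ is regular. Lemma 3.1(c) applies to $Z^0$, because $NF_e(I)\le m2^j$. The normalized increments of $(N-N_0)F_e$ are at most $C\sqrt{\ell2^jh}$, and $\sum_{j\le J}2^jh\le4T$.

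It follows that $X^0=(N-N_0)F_e+\hat A-F*\hat A-Z^0$ is regular on $\mathcal E_0$. By (2.3) and (2.4),
$$|\hat K(I)|\le|\hat A(I)|+\int_{[0,T']}\big(|X^0(I-s)|+|Z^1(I-s)|\big)\,U(ds).\tag{4.5}$$

Let $\nu$ be the supremum of $\|1_{\mathcal E_0}K(I)\|_{(2\ell)}$ over intervals $I\subset(-\infty,T')$ of length at most $h$. Each server begins at most $2T'+1$ services longer than $1/2$ by time $T'$. Hence $K(T')$ is dominated by a negative binomial variable, and $\nu<\infty$.

The increment $Z^1(I)$ is a sum of conditionally centered indicators, whose conditional probabilities add up to $(F*K)(I)$. For $0<\lambda\le1$, therefore,
$$E\exp\{\pm\lambda Z^1(I)-\lambda^2(F*K)(I)\}\le1.$$
For intervals of length at most $h$, this gives $\|1_{\mathcal E_0}Z^1(I)\|_{(2\ell)}\le\lambda\nu+C\ell/\lambda$. By (4.5),
$$\nu\le m+C\sqrt{m\ell}+U(T')(\lambda\nu+C\ell/\lambda).$$
Taking $\lambda=1/(2U(T'))$ yields $\nu\le Cm$. Markov's inequality and a union bound over slots now give an event $\mathcal E$ with property 1, say with constant $C_1$.

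Keep in $Z^1$ only those customers who enter before $T'$ and are among the first $C_1m$ entrants of their slot. This selection is predictable, and on $\mathcal E$ it does not alter $Z^1$ before $T'$. Over the selected customers,
$$\sum_iF(I-\kappa_i)=\int\#\{i:\kappa_i\in I-s\}\,dF(s)\le C_1m(2^j+1).$$
Lemma 3.1(c) shows that $Z^1$ is regular on $\mathcal E$. Property 2 follows from (4.5) and Lemma 3.1(a).

For property 3, split the integer interval $I-a$ into its negative part $I^-$ and its nonnegative part $I^+$. For $-a\le n<0$, an initial customer satisfies
$$P(n_i=n,\ \bar\eta_i\ge a)=hr_a.\tag{4.6}$$
Now
$$\begin{aligned}\sum_{n\in I}(Y_{n,a}-mr_a)={}&\sum_{\text{initial}}\big(1\{n_i\in I^-,\bar\eta_i\ge a\}-hr_a|I^-|\big)+\sum_{\text{later}}1\{n_i\in I^+\}\big(1\{\bar\eta_i\ge a\}-r_a\big)\\&-(N-N_0)hr_a|I^-|+r_a\hat K\Big(\bigcup_{n\in I^+}[nh,(n+1)h)\Big).\end{aligned}$$
Lemma 3.1(c) applies to the first sum, and to the second after the same predictable selection. The third term is bounded as $(N-N_0)F_e$ was, and the fourth by property 2. □

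4.2. *Revealing the service times.* Call an initial customer *hidden* if $n_i+\min(\bar\eta_i,a_*)\ge0$. At the outset we reveal the inputs, the entrance times of the initial customers, which of them are hidden, and the service times of those who are not. Given this information, the hidden customers have independent service times, with law $F$ conditioned on $\bar\eta_i\ge-n_i$.

A *question of type $a$* is put to a customer known to have $\bar\eta_i\ge a$.

- If $a<a_*$, we ask whether $\bar\eta_i=a$. If so, we reveal $\eta_i$. Otherwise the customer is hidden.
- If $a=a_*$, we reveal $\eta_i$.

We process the slots $n=0,\dots,L$ in order. First, each hidden customer is asked the question of type $n-n_i$, in a fixed order. Then, as long as the next later customer has $\kappa_i<(n+1)h$, that customer is asked the question of type $0$.

This rule uses only revealed information. Indeed, $\kappa_i$ is the first time at which customer $i$ is present and fewer than $N$ predecessors remain in the system. Every predecessor who is still hidden has answered negatively in slot $n$, and so departs no earlier than $(n+1)h$. The history thus determines whether $\kappa_i<(n+1)h$, and in that case it determines $\kappa_i$.

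By induction, the unrevealed service times remain conditionally independent, each with law $F$ conditioned on its own answers. The number of questions of type $a$ in slot $n$ is (4.4).

Let $\nu_a$ be the law of $\bar\eta-a$ given $\bar\eta\ge a$, and let $p_a=1-r_{a+1}/r_a$. A question of type $a$ in slot $n$ changes the conditional law of $d_i$, restricted to $\{0,\dots,L\}$, by $\theta^n\zeta_a$. Here
$$\zeta_a=(\xi_a-p_a)(\delta_0-\theta\nu_{a+1})\quad(a<a_*),\qquad\zeta_{a_*}=\delta_{\xi_*}-\nu_{a_*},$$
where $\xi_a$ is Bernoulli with parameter $p_a$ and $\xi_*$ has law $\nu_{a_*}$. We have defined an exploration. By (4.3),
$$|\zeta_a|_1\le2,\qquad\sum_aE|\zeta_a|_1\le2+4\sum_{a<a_*}p_a\le2+4/G(1).$$

To obtain (3.3), put $w=\sum_{a<a_*}r_ap_a(1-p_a)$. Then $G(1)F(t_*)\le w\le1$. Let $\bar\nu$ be the average of the laws $\theta\nu_{a+1}$, $a<a_*$, with weights $r_ap_a(1-p_a)/w$. By Jensen's inequality,
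$$\bar V\succeq w(\delta_0-\bar\nu)(\delta_0-\bar\nu)^\top.$$
Before truncation at $L$, the law $\bar\nu$ gives mass at least $G(1)$ to $(\varepsilon_*/h,\infty)$. Its renewal measure therefore has mass at most $(1+T/\varepsilon_*)/G(1)$ on $\{0,\dots,L\}$.

Let $\Psi$ be convolution with this renewal measure. It commutes with $\theta$, and $\Psi(\delta_0-\bar\nu)=\delta_0$. The marks $w^{-1/2}\Psi\zeta_a$ thus satisfy (3.2) and (3.3), and Lemma 4.2 gives (3.4), all with $b=C$.

We now fix $\Lambda=\max(3T,b^{k_0})$. The requirement $h\le\varepsilon_*$ becomes $\ell\le N/C$. Apply Proposition 3.2 and undo the transformation, using $|\Psi^{-1}v|_*\le2|v|_*$. We obtain a centered Gaussian vector $\Gamma$, independent of $\mathcal F_0$, such that for the original marks
$$\operatorname{Cov}\Gamma=m\sum_n\theta^n\star\bar V,\qquad P\big(\mathcal E\cap\{|M-\Gamma|_*>C\ell\}\big)\le e^{-\ell}.\tag{4.7}$$

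PROOF OF PROPOSITION 4.1. We first approximate the noise revealed at the outset. For an initial customer, let $\chi_i=n_i-1\le-2$ if the customer is hidden, and $\chi_i=d_i\ge-1$ otherwise. For $0\le x\le L$, we have $P(d_i\le x\mid\chi_i)=\phi_x(\chi_i)$, where
$$\phi_x(n-1)=1-\frac{r_{x+1-n}}{r_{-n}}\quad(-a_*\le n\le-1),\qquad\phi_x(k)=1\{k\le x\}\quad(k\ge-1).$$
Since $r_a$ is monotone, (4.3) shows that the total variation of $\phi_x$ is at most $C$.

Let $M^0(x)=\sum_{\text{initial}}(\phi_x(\chi_i)-E\phi_x(\chi_i))$. Summation by parts and (4.2) give a centered Gaussian process $\Gamma^0$, independent of the inputs, with covariance $N\operatorname{Cov}(\phi_x(\chi),\phi_{x'}(\chi))$ and
$$P\Big(\mathcal E_0\cap\Big\{\max_x|M^0(x)-\Gamma^0(x)|>C\ell\Big\}\Big)\le Ce^{-\ell}.\tag{4.8}$$
We generate $\Gamma^0$ from $N_0$, the $\chi_i$ and independent randomness. It can therefore be included in $\mathcal F_0$ without changing the conditional laws in the exploration. Then $\Gamma^0$, $\Gamma$ and the inputs are mutually independent.

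The marks of each customer telescope, so
$$M^0(x)+M([0,x])=\sum_{\text{initial}}\big(1\{d_i\le x\}-P(d_i\le x)\big)+\sum_{\text{later}}\big(1\{d_i\le x\}-P(d_i\le x\mid n_i)\big).$$
Let $t\in[xh,(x+1)h)$ and $I_x=[xh,(x+2)h)$. Then
$$0\le1\{d_i\le x\}-1\{\kappa_i+\eta_i\le t\}\le1\{\kappa_i+\eta_i\in I_x\}.\tag{4.9}$$
Consequently
$$|Z(t)-M^0(x)-M([0,x])|\le|Z(I_x)|+2(F*K+N_0F_e)(I_x).\tag{4.10}$$
By Lemma 4.2, the right side is at most $C\ell$ for all $x$ on $\mathcal E$, outside an event of probability $e^{-\ell}$.

It remains to identify the Gaussian process. Put $\bar Z(x)=W(1\{\lfloor s/h\rfloor+\lfloor y/h\rfloor\le x\}^c)$. The covariance of $\sqrt N\bar Z$ is $N$ times that of $(1\{d\le x\})_x$ for an initial customer, plus $m$ times that for a customer entering in slot $n$, summed over $n\ge0$.

Expand each of these covariances into those of the orthogonal martingale increments produced by the questions. By (4.6), type $a$ in slot $n$ receives total weight $mr_a$. It comes from initial customers if $n<a$, and from later customers otherwise. The increment at the outset contributes the covariance of $\Gamma^0$.

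Hence $(\Gamma^0(x)+\Gamma([0,x]))_x$ has the law of $\sqrt N\bar Z$. We may construct $(\bar Z,\tilde Z)$, independently of the inputs, so that the two processes are equal.

By (4.9), $\operatorname{Var}(\bar Z(x)-\tilde Z(xh))\le2h$. A Gaussian union bound and Lemma 2.2 give
$$\sqrt N\sup_{t\le T}|\bar Z(\lfloor t/h\rfloor)-\tilde Z(t)|\le C\sqrt{Nh\ell}\le C\ell$$
outside an event of probability $Ce^{-\ell}$. Combining this with (4.7), (4.8) and (4.10) completes the proof. □

**5. Rates in the diffusion limit.**

5.1. *The upper bound.* Our main result is the following.

THEOREM 5.1. *Let $F$ be any distribution on $[0,\infty)$ with mean one, and let $T,\sigma\ge1$. There is a constant $C=C_0(F)(\sigma T)^k$, with $k$ absolute, for which the following holds. Let $N\ge3$ and $\log N\le\ell\le N/C$. Let $(\tilde Q_0,\tilde A)$ satisfy (4.1) and be coupled in any way with $(\tilde Q_0^N,\tilde A^N)$. Then the queue and the process $\tilde Q$ of (2.6) can be constructed together so that*
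$$P\Big(\|\tilde Q^N-\tilde Q\|_T>\frac{C\ell}{\sqrt N}\Big)\le Ce^{-\ell}+P\Big(|\tilde Q_0^N-\tilde Q_0|+\|\tilde A^N-\tilde A\|_T>\frac{\ell}{\sqrt N}\Big).$$

PROOF. Combine Proposition 4.1 with the representation in Proposition 2.1 and the bound (2.2). □

In particular, suppose that the limiting input satisfies (4.1) for all $p\ge1$. Let $\pi_N^{\rm in}$ be its Prokhorov distance from $(\tilde Q_0^N,\tilde A^N)$. Taking $\ell=\max(\log N,2\sqrt N\pi_N^{\rm in})$ gives
$$\pi_N\le C\Big(\pi_N^{\rm in}+\frac{\log N}{\sqrt N}\Big).\tag{5.1}$$

5.2. *The lower bound.* The next theorem shows that the error $\ell/\sqrt N$ has the right order at every level $\ell$.

THEOREM 5.2. *Let $F$ have mean one and let $T\ge1$. Suppose that $(\tilde Q_0^N,\tilde A^N)\Rightarrow(\tilde Q_0,\tilde A)$, where the limit satisfies (4.1) for all $p\ge1$. There is $c>0$ such that, for all large $N$, all $\ell\in[\log N,N]$ and every coupling,*
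$$P\big(\|\tilde Q^N-\tilde Q\|_T>c\ell/\sqrt N\big)\ge\tfrac12Ne^{-\ell}.$$
*In particular, $\pi_N\ge c\log N/\sqrt N$ for large $N$.*

PROOF. By (2.3), (2.5), (4.1) and Lemma 2.2, whenever $Te^{-2\ell}\le h\le1$,
$$P\big(\operatorname{osc}_h\tilde Q>C\sqrt{h\ell}\big)\le3e^{-\ell},\tag{5.2}$$
where $C$ does not depend on $h$ or $\ell$. We show that the queue has larger oscillations.

Take $h=\varepsilon\ell/N$ with $\varepsilon$ small, and put $\gamma=G(1/2)>0$. With probability tending to one, $N_0\ge N/2$ and $A(1/2)\le N$. Condition on such an input. Among the intervals $(kh,(k+1)h]\subset(0,1/2]$, at least $1/(5h)\ge N/\ell$ contain at most $5\varepsilon\ell$ arrivals.

Each of these intervals has $F_e$-measure $p\in[\gamma h,h]$. Let $n=\lceil\varepsilon^{1/3}\ell\rceil$. The probability that at least $n$ initial customers depart in a given interval is at least
$$(N_0p/n)^n(1-p)^N\ge(\gamma\varepsilon^{2/3}/4)^{2\varepsilon^{1/3}\ell}e^{-2\varepsilon\ell}\ge e^{-\ell/2},$$
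if $\varepsilon$ is small and $N$ is large.

Multinomial counts satisfy $P(X_i<n\text{ for all }i)\le\prod_iP(X_i<n)$; see [19]. So this happens in at least one of the intervals with probability at least
$$1-\exp\{-(N/\ell)e^{-\ell/2}\}\ge1-\exp\{-3Ne^{-\ell}\}\ge0.9Ne^{-\ell}.$$
Over that interval, $Q$ falls by at least $(\varepsilon^{1/3}-5\varepsilon)\ell$. By (5.2), $\sqrt N\operatorname{osc}_h\tilde Q\le C\sqrt\varepsilon\,\ell$ outside an event of probability $3e^{-\ell}$. Since $\varepsilon^{1/3}-5\varepsilon-C\sqrt\varepsilon>0$ for small $\varepsilon$, the result follows. □

5.3. *Renewal and superposition arrivals.* We now treat the two arrival models discussed in [24, Section 5.1].

COROLLARY 5.3. *Let $F$ have mean one and let $T\ge1$. Fix $q_0,\beta\in\mathbb R$, and put $Q_0^N=\lfloor N+q_0\sqrt N\rfloor$ and $\lambda_N=N-\beta\sqrt N$.*

(a) *Let $A^N(t)=R(\lambda_Nt)$, where $R$ is a renewal process whose interarrival time $u$ has mean one and finite variance. If $Ee^{su}<\infty$ for some $s>0$, then (1.1) holds. Otherwise $\limsup_N\pi_N\sqrt N/\log N=\infty$.*

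(b) *Let $A^N$ be the superposition of $\lfloor\lambda_N\rfloor$ independent stationary renewal processes with an arbitrary interarrival law $H$ of mean one. Then (1.1) holds.*

PROOF. By (5.1) and Theorem 5.2, (1.1) follows once (4.1) holds and $\pi_N^{\rm in}=O(\log N/\sqrt N)$.

(a) Let $c_u^2=\operatorname{Var}u$, and assume the exponential moment. By [8], for $t_0\ge2$ there is a Brownian motion $B$ with
$$P\Big(\sup_{t\le t_0}|R(t)-t-c_uB(t)|>C(\log t_0+x)\Big)\le Ce^{-x},\qquad x\ge0.$$
Take $t_0=\lambda_NT$, $x=\log N$ and $\tilde A(t)=c_u\lambda_N^{-1/2}B(\lambda_Nt)-\beta t$. Since $\sqrt{\lambda_N/N}=1+O(N^{-1/2})$, both requirements hold.

Suppose that there is no exponential moment, and fix $\rho>0$. Then $P(u>\rho\log N)\ge N^{-1/2}$ for infinitely many $N$. Along these $N$, with probability tending to one, the first $\lfloor N/4\rfloor$ arrivals occur before time $1/2$ and leave an arrival-free interval of length $h=\rho\log N/(2N)$.

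The residual times are independent of the arrivals. So, with probability tending to one, at least $G(1/2)\rho(\log N)/8$ customers depart in that interval. By (5.2), $\sqrt N\operatorname{osc}_h\tilde Q\le C\sqrt\rho\log N$ with probability tending to one. Since $\rho$ is arbitrary, the upper limit is infinite.

(b) Let $N'=\lfloor\lambda_N\rfloor$. Consider an auxiliary queue with $N'$ servers, service law $H$ and arrivals $\lfloor N't\rfloor$. Give it a deterministic initial waiting line so long that the line is exhausted by time $T$ with probability at most $1/N$. This is permitted, because (4.1) does not restrict $\tilde Q_0^+$.

Until the line is exhausted, the departure process of this queue is a copy of $A^N$, and $K=D$. Hence $D(t)-N't=U_H*Z(t)$, where $U_H$ is the renewal measure of $H$. Proposition 4.1, with $\ell=2\log N$, bounds $\pi_N^{\rm in}$ as required, for the limit $\tilde A(t)=U_H*\tilde Z_H(t)-\beta t$. This limit satisfies (4.1), by (2.5) and Minkowski's inequality. □

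5.4. *Moderate deviations.* Theorem 5.1 also applies to inputs with no known rate of convergence, since the comparison pair may be a smoothed version of the actual input. Let $\|\cdot\|_{\mathcal H}$ be the Cameron–Martin norm of $\tilde Z$ on $[0,T]$.

COROLLARY 5.4. *Let $F$ have mean one, and let $b_N\to\infty$ with $b_N=o(\sqrt N)$. Suppose that $(\tilde Q_0^N,\tilde A^N)/b_N$ satisfies the large deviation principle in $\mathbb R\times D[0,T]$ at speed $b_N^2$. Suppose that its rate function $I_{\rm in}(q_0,a)$ is good, and is finite only when $a$ is continuous with $a(0)=0$. Then $\tilde Q^N/b_N$ satisfies the large deviation principle at the same speed, with rate function*
$$I(q)=\inf\big\{I_{\rm in}(q_0,a)+\tfrac12\|z\|_{\mathcal H}^2:\ q=\Phi(q_0,a,z)\big\}.$$

PROOF. Put $\rho_N=(\sqrt N/b_N)^{1/5}\to\infty$. Let $\tilde Q_0=\tilde Q_0^N$, and let $\tilde A$ interpolate $\tilde A^N-\tilde A^N(0)$ linearly on $\lceil\rho_N\rceil$ equal subintervals. Replace both by zero if $|\tilde Q_0^N|+\|\tilde A^N\|_T>\rho_Nb_N$.

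The level sets of $I_{\rm in}$ are bounded and equicontinuous. After division by $b_N$, this pair is therefore exponentially equivalent to the actual input, in the uniform norm.

Both $|\tilde Q_0|$ and the slopes of $\tilde A$ are $O(\rho_N^2b_N)=o((\sqrt Nb_N)^{1/2})$. For each $\varepsilon>0$ and large $N$, (4.1) thus holds with $\sigma=1$ and $\ell=\varepsilon\sqrt Nb_N$. Moreover, $\ell/b_N^2\to\infty$ and $\ell/N\to0$. Apply Theorem 5.1, letting $\varepsilon\to0$ sufficiently slowly. It shows that $\tilde Q^N/b_N$ is exponentially equivalent to $\Phi(\tilde Q_0/b_N,\tilde A/b_N,\tilde Z/b_N)$.

The process $\tilde Z/b_N$ is independent of the input and has rate function $\frac12\|z\|_{\mathcal H}^2$. By (2.2), $\Phi$ is continuous at all points of finite rate. The contraction principle [9, Section 4.2] completes the proof. □

The same argument with $b_N=1$ recovers the weak convergence in [24, Theorem 5.1] for every continuous arrival limit starting at zero, with no moment condition.

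**6. Conclusion.** We have shown that the error in Reed's approximation has exact order $N^{-1/2}\log N$ for every service time distribution, provided that the input converges at least this fast to a limit satisfying (4.1). Two questions are not settled here. Our coupling depends on the level $\ell$, and we do not know whether a single coupling serves all levels. We also have not determined the best dependence on $T$, which should reflect the tail of $F$ and the sign of $\beta$.

## APPENDIX

We prove Proposition 3.2. Here $C$ denotes constants bounded by an absolute power of $b$. None depends on $m$, and we use freely that $m/\ell$ exceeds any given such constant. Intervals are intervals of integers.

Define the smoothing operators
$$P_j=2^{-j}\sum_{r=0}^{2^j-1}\theta^r,\qquad S_j=\theta^{2^j}P_j^2,\qquad R_j=S_j-S_{j+1}.$$
Thus $S_0=\theta$ and $S_J=0$, and $S_j$ delays a vector by at least $2^j$ coordinates.

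LEMMA A.1. (a) *Let $S$ be a convex combination of $S_j$ and $S_{j+1}$. Each of $Sv$ and $2^j(\theta-1)Sv$ has the form $2^{-j}\sum_Ic_I1_I$, with $|I|\le2^j$ and $\sum_I|c_I|\le2|v|_1$.*

(b) *For any interval $I$, the numbers $\alpha_n=(R_j\theta^nv)(I)$ satisfy*
$$\sum_{n\ge0}\big(|\alpha_n|+2^j|\alpha_{n+1}-\alpha_n|\big)\le C\min(|I|,2^j)\,|v|_1.$$

PROOF. Part (a) follows from $P_{j+1}=P_j(1+\theta^{2^j})/2$ and $2^j(\theta-1)P_j=\theta^{2^j}-1$.

For (b), each of $R_j$ and $2^j(\theta-1)R_j$ is convolution with a kernel $t$ on $\mathbb Z$ that has sum zero, satisfies $|t|_1\le4$, and is supported in $[0,6\cdot2^j)$. Hence $\sum_y|t(I-y)|\le4|I|$. Also, $t(I-y)$ is bounded by $4$ and vanishes for all but $12\cdot2^j$ values of $y$. □

The next lemma deforms a Gaussian vector into one that contains a mark as an independent summand.

LEMMA A.2. *Let $\zeta$ be centered, with finitely many values and covariance $V$. Let the matrix $S=S(s)$ be affine in $s\in[0,1]$, with derivative $R$. Suppose that $\Sigma_s=\Sigma-S\star V$ is positive definite. Let $X_s=W_s+S\zeta$, where $W_s\sim\mathcal N(0,\Sigma_s)$ is independent of $\zeta$. For fixed $z$, put*
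$$\lambda=\langle S\zeta,\Sigma_s^{-1}z\rangle,\qquad\psi=\lambda-\tfrac12\langle S\zeta,\Sigma_s^{-1}S\zeta\rangle,\qquad\bar\zeta=\frac{E_\zeta[\zeta e^\psi]}{E_\zeta e^\psi}.$$
*Then the flow of*
$$\dot z=E_\zeta[\varrho\,R\zeta],\qquad\varrho=\frac{e^\psi}{E_\zeta e^\psi}-1-\lambda+\langle S\zeta,\Sigma_s^{-1}S\bar\zeta\rangle,\tag{A.1}$$
*carries the law of $X_0$ to that of $X_s$ for every $s$.*

PROOF. We have $\bar\zeta=E[\zeta\mid X_s=z]$. The density $f_s$ of $X_s$ satisfies $-\nabla\log f_s(z)=\Sigma_s^{-1}(z-S\bar\zeta)$. For a smooth, compactly supported $\phi$, differentiation and integration by parts give
$$\frac d{ds}E\phi(X_s)=E\langle\nabla\phi(X_s),R\zeta\rangle-E\langle\nabla^2\phi(X_s),RVS^\top\rangle=E\langle\nabla\phi(X_s),v_s(X_s)\rangle,$$
where $v_s(z)=R\bar\zeta-RVS^\top\Sigma_s^{-1}(z-S\bar\zeta)$. Since $E\zeta=0$, this is the field in (A.1). It is Lipschitz in $z$, uniformly in $s$. The continuity equation therefore has a unique solution, namely the image of the initial law under the flow. □

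*The construction.* Take independent vectors $z_0\sim\mathcal N(0,m\,\mathrm{Id})$ and $\gamma_n\sim\mathcal N(0,m(\bar V-\delta_0\delta_0^\top))$, $0\le n\le L$, independent of $\omega_0$. This uses (3.3). Put
$$\Gamma_n'=\sum_{i\le n}\theta^i\gamma_i,\qquad\Gamma=z_0+\Gamma_L'.$$
The vector $\Gamma$ has the required law. We shall generate a copy of the exploration from these vectors, while updating a state $z$ that starts at $z_0$.

A *$j$-block* is an interval $[k2^j,(k+1)2^j)$. Let $B_j(n)$ consist of the slots before $n$ in the same $j$-block as $n$. Let $\Pi_n$ be the projection onto the coordinates $\ge n$. For an interval $B$ of completed slots, put
$$\Delta(B)=\sum_{n\in B}\sum_a(mr_a-Y_{n,a})\,\theta^n\star V_a,\qquad H_j(B)=S_j\star\Delta(B)-S_{j+1}\star\Delta(B).$$

We maintain the following invariant. Between the operations below, $z$ is centered Gaussian given the history, and the unused $\gamma_i$ are independent of both. Just before slot $n$, the conditional covariance of $z$ is
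$$m\Pi_n+\sum_{j<J}H_j(B_j(n)).\tag{A.2}$$
Slot $n$ is processed in three stages.

1. *Opening.* Because $S_j$ delays by $2^j$, the sum in (A.2) is supported on the coordinates $>n$. So $o_n=z(n)$ is conditionally $\mathcal N(0,m)$ and independent of the other coordinates. Replace $z$ by
$$z-o_n\delta_n+\theta^{n+1}(o_n\delta_0+\gamma_n).$$
The covariance becomes $m\Pi_{n+1}+\sum_jH_j(B_j(n))+m\theta^{n+1}\star\bar V$. For the rest of the slot, we work on the coordinates $>n$.

2. *Steps.* Suppose that the next step lies in slot $n$ and has type $a$. Let $\Sigma$ be the current covariance. For $j=J-1,\dots,0$ in turn, run (A.1) with $\zeta=\zeta_a$ and $S(s)=(S_{j+1}+sR_j)\theta^n$. The resulting state has the conditional law of $W'+\theta^{n+1}\zeta_a$, where $W'\sim\mathcal N(0,\Sigma-\theta^{n+1}\star V_a)$ is independent of $\zeta_a$.

   Sample $(W',\zeta_a)$ from its conditional law given this sum. Take $W'$ as the new state and $\zeta_a$ as the mark. Then sample $\omega_k$ from its conditional law given the previous history and the mark. The history keeps its correct law. Given the enlarged history, the new state is Gaussian with covariance $\Sigma-\theta^{n+1}\star V_a$.

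3. *Closing.* Since $S_0=\theta$ and $S_J=0$, the covariance after the last step of the slot is $m\Pi_{n+1}+\sum_jH_j(B_j(n)\cup\{n\})$. For each $j<J$ such that $n$ ends a $j$-block $B$, we remove the term $H_j(B)$ as follows. With $\bar S=(S_j+S_{j+1})/2$, we have $H_j(B)=R_j\Delta(B)\bar S^\top+\bar S\Delta(B)R_j^\top$. Hence the linear flow
$$\dot z=-R_j\Delta(B)\bar S^\top\Sigma_s^{-1}z,\qquad\Sigma_s=\Sigma-sH_j(B),\qquad0\le s\le1,\tag{A.3}$$
carries $\mathcal N(0,\Sigma)$ to $\mathcal N(0,\Sigma_s)$. After these flows, (A.2) holds with $n+1$ in place of $n$.

We carry out the construction only while the counts respect the bound
$$\Big|\sum_{n\in I}(Y_{n,a}-mr_a)\Big|\le30b\sqrt{m\ell|I|}.\tag{A.4}$$
Precisely, we *abandon* it just before a step that would raise a count above $mr_a+30b\sqrt{m\ell}$. We also abandon it just before closing slot $n$, if (A.4) fails for an interval ending at $n$. After abandonment, the exploration is completed with independent randomness, and the remaining $o_n$ are set to zero. Thus at most $2m$ steps of each type are performed in each slot. Lemma A.3 below shows that all the matrices we invert are positive definite.

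The history has its original law, so we may glue the construction to the original probability space. There are at most $e^{3\ell}$ pairs $(I,a)$. For each, use the least $j$ with $|I|\le2^j$. Then (3.4) and Markov's inequality give
$$P(\mathcal E\cap\{\text{abandonment}\})\le e^{3\ell}(\sqrt2/30)^{2\ell}\le e^{-3\ell}.\tag{A.5}$$

We label the *instants* of the flows deterministically. The label $(n,a,i,j,s)$ refers to time $s$ of the flow at scale $j$, in the $i$th step of type $a$ in slot $n$. The label $(n,j,s)$ refers to a closing flow. At an instant $\tau$, let $z_\tau$ be the state, let $\Sigma_\tau$ be the matrix $\Sigma_s$ of that flow, and put $u_\tau=\Sigma_\tau^{-1}z_\tau$. If $\tau$ does not occur, put $u_\tau=0$.

LEMMA A.3. *At any instant in slot $n$, we have $\Sigma_\tau\succeq\frac m2\Pi_{n+1}$. The matrix $H_\tau=\Sigma_\tau-m\Pi_{n+1}$ satisfies $|H_\tau1_I|_2\le Cm(i+1)$ whenever $|I|\le2^i$.*

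PROOF. Let $B$ be an interval of at most $2^j$ slots, with last element $e$. Let $B_n$ be its part up to $n$. Summation by parts gives, for any numbers $\phi_n$,
$$\sum_{n\in B}(Y_{n,a}-mr_a)\phi_n=\sqrt{m2^j}\Big(y_j(B,a)\phi_e-\sum_{n\in B,\,n<e}y_j(B_n,a)(\phi_{n+1}-\phi_n)\Big).\tag{A.6}$$
For the intervals that occur in the construction, $|y_j|\le C\sqrt\ell$ by (A.4).

For a vector $f$, write $\langle f\rangle_j=2^{-j}\max_{|I|\le2^j}|f(I)|$. Apply (A.6) to $\phi_n=\langle S\theta^n\zeta_a,f\rangle\langle S\theta^n\zeta_a,f'\rangle$, with $S=S_j$ and with $S=S_{j+1}$. Lemma A.1(a) and (3.2) yield
$$|\langle f,H_j(B)f'\rangle|\le C\sqrt{m\ell2^j}\,\langle f\rangle_j\langle f'\rangle_j.$$
Now $\langle f\rangle_j\le2^{-j/2}|f|_2$ and $\langle1_I\rangle_j\le\min(1,2^{i-j})$. Therefore
$$\|H_j(B)\|_{\rm op}\le C\sqrt{m\ell}\,2^{-j/2},\qquad|H_j(B)1_I|_2\le C\sqrt{m\ell}\min(1,2^{i-j}).$$

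The matrix $H_\tau$ is a sum of such terms, one for each $j$, with coefficients in $[0,1]$. During a step of type $a'$ there is the further term
$$\sum_a(mr_a-Y_a')\,\theta^{n+1}\star V_a-S(s)\star V_{a'},$$
where $Y_a'$ counts the steps of type $a$ already made in the slot. This term is $\succeq-C\sqrt{m\ell}\,\Pi_{n+1}$. By (3.2), it maps $1_I$ to a vector of Euclidean norm at most $Cm$. Summing over $j$ proves both assertions, since $m/\ell$ is large. □

Condition on the history preceding $\tau$. Then $u_\tau$ is distributed as a centered Gaussian vector with covariance $\Sigma_\tau^{-1}\preceq(2/m)\mathrm{Id}$, plus a vector of Euclidean norm at most $2b/m$. For any $f$ determined by that history, it follows that, conditionally,
$$\|\langle f,u_\tau\rangle\|_{(16\ell)}\le C\sqrt{\ell/m}\,|f|_2.\tag{A.7}$$
Also, $E\exp(pb|u_\tau|_\infty)\le2(L+1)\exp\{(p^2+2p)b^2/m\}$. Hence
$$\|\exp(b|u_\tau|_\infty)\|_{(16\ell)}\le C.\tag{A.8}$$

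For instants $\tau$ at scale $j$ and intervals with $|I|\le2^j$, define the families
$$g_j(\tau,I)=\sqrt{m2^{-j}}\,u_\tau(I),\qquad\hat g_j(\tau,I)=e^{b|u_\tau|_\infty}\big(1+|g_j(\tau,I)|\big).$$
Let $\bar y_j=y_j1\{|y_j|\le30b\sqrt\ell\}$. Finally, let $e_j(I)$ be the sum of $\int_0^1|\dot z(I)|\,ds$ over all flows performed at scale $j$.

LEMMA A.4. *For each $j<J$ and each interval $I$, there are deterministic probability measures $\pi$ and $\pi'$ such that*
$$e_j(I)\le C\min(1,2^{-j}|I|)\Big(\int\hat g_j^2\,d\pi+\int\bar y_j^2\,d\pi'\Big).\tag{A.9}$$
*In particular,*
$$\|e_j(I)\|_{(4\ell)}\le C\ell\min(1,2^{-j}|I|).\tag{A.10}$$

PROOF. Consider first a flow (A.1) at scale $j$. We have $|\lambda|\le\lambda_*:=b|u_\tau|_\infty$. By Lemmas A.1(a) and A.3, both $\lambda-\psi\ge0$ and the absolute value of the last term of $\varrho$ are at most $\epsilon:=C/(m2^j)\le1$.

Since $E_\zeta\lambda=0$, we have $-\epsilon\le\log E_\zeta e^\psi\le e^{\lambda_*}E_\zeta\lambda^2$. Together with $|e^\lambda-1-\lambda|\le e^{\lambda_*}\lambda^2$, this gives
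$$|\varrho|\le Ce^{2\lambda_*}\big(\lambda^2+E_\zeta\lambda^2+\epsilon\big).$$
By Lemma A.1(a), $\lambda=(m2^j)^{-1/2}\sum_{I'}c_{I'}g_j(\tau,I')$ with $\sum|c_{I'}|\le2b$. The coefficients depend only on the label $\tau$ and the value of $\zeta_a$. So $|\varrho|$ is at most $C/(m2^j)$ times a deterministic average of values of $\hat g_j^2$.

Multiply by $|(R_j\theta^n\zeta_a)(I)|$, take $E_\zeta$, integrate over $s$, and sum over $n$, $a$ and $i\le2m$. By Lemma A.1(b), the total weight is at most
$$\frac C{m2^j}\cdot2m\cdot\min(|I|,2^j)\sum_aE|\zeta_a|_1\le C\min(1,2^{-j}|I|).$$

Next consider the flow (A.3) that closes a $j$-block $B$. Here
$$\dot z(I)=\sum_aE_\zeta\sum_{n\in B}(Y_{n,a}-mr_a)\alpha_n\beta_n,\qquad\alpha_n=(R_j\theta^n\zeta_a)(I),\quad\beta_n=\langle\bar S\theta^n\zeta_a,u_\tau\rangle.$$
By Lemma A.1(a), each of $|\beta_n|$ and $2^j|\beta_{n+1}-\beta_n|$ is at most $C(m2^j)^{-1/2}$ times a deterministic average of values of $|g_j|$.

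Apply (A.6) with $\phi_n=\alpha_n\beta_n$. The factors $\sqrt{m2^j}$ cancel, and we obtain a deterministic combination of products $|\bar y_j||g_j|\le\bar y_j^2+\hat g_j^2$. The boundary term is controlled by $|\alpha_e|\le\sum_{n\in B}(2^{-j}|\alpha_n|+|\alpha_{n+1}-\alpha_n|)$. Over all blocks, the total weight is therefore at most
$$C\sum_aE_\zeta\sum_n\big(2^{-j}|\alpha_n|+|\alpha_{n+1}-\alpha_n|\big)\le C\min(1,2^{-j}|I|).$$
This proves (A.9).

By (A.7), (A.8) and Hölder's inequality, each value of $\hat g_j$ has $L^{8\ell}$ norm at most $C\sqrt\ell$. Minkowski's inequality then gives (A.10). □

Summing (A.10) over the scales would give a total error of order $\ell J$. The next lemma uses (A.10) to remove the factor $J$.

LEMMA A.5. *We have $[\hat g]_{2\ell}\le C\sqrt\ell$.*

PROOF. At an instant $\tau$ in slot $n$,
$$z_\tau=z_0+\theta\Gamma_n'-\theta M_\tau+O_n+E_\tau,\qquad O_n=\sum_{i\le n}o_i(\theta-1)\delta_i.\tag{A.11}$$
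Here $M_\tau$ is the sum of $\theta^{n_k}\zeta^{(k)}$ over the steps performed before $\tau$, and $E_\tau$ is the displacement produced by the flows so far. Since $mu_\tau=z_\tau-H_\tau u_\tau$,
$$g_j(\tau,I)=(m2^j)^{-1/2}\big(z_\tau(I)-\langle H_\tau1_I,u_\tau\rangle\big)$$
when $\tau$ occurs. Fix a choice $(\tau_j,I_j)$ at each scale. We bound the terms in turn, dropping the indicator that $\tau_j$ occurs where convenient.

The variables $(z_0+\theta\Gamma'_{n})(I_j)$, with $n$ the slot of $\tau_j$, are jointly Gaussian. By (3.2), their covariances are at most $Cm2^{\min(i,j)}$ in absolute value. Lemma 3.1(c) applies.

The variables $(\theta M_{\tau_j})(I_j)$ are martingale sums for the history filtration. Indeed, $\mathcal F_{k-1}$ determines whether step $k$ precedes both $\tau_j$ and abandonment. The increments are at most $b$, and their conditional absolute means add up to at most $2m|I_j|\sum_aE|\zeta_a|_1$. Lemma 3.1(c) applies again.

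For the remaining terms, each $o_i$ that is generated is conditionally $\mathcal N(0,m)$. Hence
$$\Big\|\max_n|O_n|_*\Big\|_{(4\ell)}\le\Big\|\max_i|o_i|\Big\|_{(4\ell)}\le C\sqrt{m\ell}.\tag{A.12}$$
By (A.10),
$$\|E_{\tau_j}(I_j)\|_{(4\ell)}\le\sum_iC\ell\min(1,2^{j-i})\le C\ell(j+1).$$
By (A.7) and Lemma A.3, $\|\langle H_{\tau_j}1_{I_j},u_{\tau_j}\rangle\|_{(4\ell)}\le C\sqrt{m\ell}\,(j+1)$. After division by $\sqrt{m2^j}$, these three terms have norm at most $C\sqrt\ell\,(j+1)2^{-j/2}$, which is summable in $j$.

We conclude that $[g]_{4\ell}\le C\sqrt\ell$. By (A.8) and $J+1\le4\ell$, we have $\|\max_j\exp(b|u_{\tau_j}|_\infty)\|_{(4\ell)}\le C$. Hölder's inequality now gives $[\hat g]_{2\ell}\le C(\sqrt J+[g]_{4\ell})\le C\sqrt\ell$. □

PROOF OF PROPOSITION 3.2. Let $\mathcal E'$ be the part of $\mathcal E$ on which the construction is not abandoned. On $\mathcal E'$ the final state is zero, since it is supported on the coordinates $>L$. Let $E_\infty$ be the total displacement. Then (A.11) gives
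$$M-\Gamma=(1-\theta)(M-\Gamma_L')+O_L+E_\infty.$$
Hence
$$|M-\Gamma|_*\le|M|_\infty+|\Gamma_L'|_\infty+|O_L|_*+\max_x\sum_{j<J}e_j([0,x]).$$

On $\mathcal E'$, the vector $M$ agrees with the sum stopped at abandonment. By Lemma 3.1(c) at scale zero, each coordinate of this stopped sum, and of $\Gamma_L'$, has $L^\ell$ norm at most $C\sqrt{m\ell}$. The third term is bounded by (A.12). For the last term, (A.9), Lemma 3.1(a), Lemma A.5 and (3.4) give, for each $x$,
$$\Big\|1_{\mathcal E}\sum_je_j([0,x])\Big\|_{(\ell)}\le C\big([\hat g]_{2\ell}^2+[1_{\mathcal E}\,y]_{2\ell}^2\big)\le C\ell.$$

Taking a maximum over at most $e^\ell$ coordinates multiplies an $L^\ell$ bound by at most $e$. Therefore $\|1_{\mathcal E'}|M-\Gamma|_*\|_{(\ell)}\le C\sqrt{m\ell}$. Markov's inequality and (A.5) complete the proof. □
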